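\documentclass{amsart}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1.3in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Compact models of toric Calabi-Yau orbifolds]{Compact models of toric Calabi-Yau orbifolds and the open/closed correspondence}
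\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semi-projective toric Calabi-Yau orbifold of complex dimension $n\ge 3$, we prove that every compact subset embeds in a closed symplectic Calabi-Yau orbifold of the same dimension, in a way that preserves Gromov-Witten invariants. A smooth 3-fold embeds in a smooth 6-manifold, whose invariants in the local curve classes are then given in all genera by the topological vertex. The statement fails for $n=2$. We deduce a compact form of the open/closed correspondence of Lerche-Mayr: the disk invariants of a framed outer Aganagic-Vafa brane are non-equivariant invariants of a closed symplectic Calabi-Yau orbifold of complex dimension four. We also construct smooth projective models in higher dimension. As an application, we prove the genus-zero integrality conjecture of Klemm-Pandharipande equivariantly for all conical Calabi-Yau manifolds.
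\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Local and compact geometries}
Toric Calabi-Yau varieties are never compact. They entered Gromov-Witten theory as neighborhoods of curves and surfaces in compact Calabi-Yau 3-folds \cite{CKYZ}. Their invariants are now defined and computed by localization for arbitrary toric data \cite{AKMV,LLLZ}, and most of these geometries have no known compact origin. Particular ones have been found in projective Calabi-Yau 3-folds; see e.g.\ \cite{BBBG}. But compact K\"ahler Calabi-Yau manifolds of a fixed dimension are expected to have bounded Betti numbers, which would exclude all large toric geometries. This is a basic example in the swampland program \cite{Vafa,KKTV}.

\subsubsection{The open/closed correspondence}
Mayr \cite{Mayr} and Lerche-Mayr \cite{LM} predicted that disks in a toric Calabi-Yau 3-fold are counted by rational curves in a Calabi-Yau 4-fold. Liu-Yu \cite{LY1,LY2} proved this for outer Aganagic-Vafa branes, and Yu-Zhang-Zong \cite{YZZ} treated $s$ branes using a geometry of dimension $3+s$. In these works the closed geometry is non-compact. Its invariants are rational functions of torus weights, specialized to a subtorus that depends on the framing. One would like to know whether these numbers count curves in any compact Calabi-Yau space.

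\subsubsection{Symplectic Calabi-Yau spaces}
Gromov-Witten theory needs only a symplectic form. We call a symplectic orbifold \emph{Calabi-Yau} if its canonical bundle is topologically trivial. Building on Reznikov \cite{Rez}, Fine-Panov \cite{FP1,FP2} constructed many closed examples of real dimension six by resolving twistor spaces of hyperbolic orbifolds. This suggests posing the two questions above in the symplectic category, and we answer them there.

\subsection{Main result: compact models}
Let $X$ be a semi-projective toric Calabi-Yau orbifold of complex dimension $n$, with the symplectic form given by any of its moment polyhedra. The \emph{core} of $X$ is the union of its compact toric strata.

\begin{theorem}[See Theorems \ref{thm:high}, \ref{thm:three} and Proposition \ref{prop:GW}]\label{thm:main1}
Let $n\ge3$ and let $K\subset X$ be compact. There is a closed symplectic Calabi-Yau orbifold $M$ of real dimension $2n$ with the following properties.
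\begin{enumerate}
\item A neighborhood of $K$ embeds symplectically in $M$.
\item There is an open embedding $j$ of a neighborhood of the core into $M$, injective on rational $H_2$, such that
$$
\inner{j_!\gamma,\alpha_2,\dots,\alpha_s}^M_{g,j_*\beta}=\inner{\gamma,j^*\alpha_2,\dots,j^*\alpha_s}^X_{g,\beta}
$$
for all $g$ and $\beta$, all compactly supported classes $\gamma$ on $X$, and all classes $\alpha_i$ on $M$.
\item If $n=3$ and $X$ is smooth, then $M$ is a manifold.
\end{enumerate}
\end{theorem}

The bound on $n$ is sharp. A closed symplectic 4-manifold with $c_1=0$ has $b_2^-\le19$ \cite{Bauer,Li}, so it cannot contain the core of the $A_{20}$ surface. Orbifolds do not help, since their singular points are Kleinian and can be resolved crepantly.

\begin{corollary}[See Corollary \ref{cor:vertex}]
For every smooth semi-projective toric Calabi-Yau 3-fold $X$ there is a closed symplectic Calabi-Yau 6-manifold $M$ such that $N^M_{g,j_*\beta}=N^X_{g,\beta}$ for all $g$ and all $\beta\neq0$ whose moduli spaces of stable maps to $X$ are compact.
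\end{corollary}

The proof of Theorem \ref{thm:main1} has two cases. For $n\ge4$, we place $X$ in a Mumford degeneration of complex tori over a disk \cite{Mum}; see \cite{KanLau} for such periodic toric geometries in mirror symmetry. We close up the disk with a flat symplectic torus bundle over a surface of genus $h$. The base contributes $2-2h$ to $c_1$, and we show that the fibers can cancel this exactly once they have complex dimension at least three. Wu \cite{Wu} recently used flat torus bundles in a related way to obtain aspherical symplectic manifolds of positive first Chern degree. For $n=3$, we use the twistor construction of Fine-Panov. We apply it to arithmetic orbifolds with isotropy $\bZ_N\times\bZ_N$ for large $N$, and we resolve with a prescribed triangulation and K\"ahler class at one point.

Our second main result is a compact open/closed correspondence. Let $N^{X,\cL,f}_{\beta,d}$ denote the disk invariant of class $\beta$ and winding number $d$.

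\begin{theorem}[See Theorem \ref{thm:OC}]\label{thm:main2}
Let $X$ be a smooth semi-projective toric Calabi-Yau 3-fold and $\cL$ an outer Aganagic-Vafa brane with framing $f\in\bZ$. There are a closed symplectic Calabi-Yau orbifold $M$ of real dimension eight, an inclusion $H_2(X,\cL)=H_2(X)\oplus\bZ B\subset H_2(M;\bQ)$, and a class $\gamma\in H^4(M;\bQ)$ such that
$$
N^{X,\cL,f}_{\beta,d}=\inner{\gamma}^M_{0,\beta+dB}\qquad\text{for all $\beta$ and all $d\ge1$.}
$$
\end{theorem}

The right-hand side involves no torus action and no restriction of weights.

\subsection{Application to BPS integrality}
Klemm-Pandharipande \cite{KP} conjectured that the genus-zero BPS invariants of Calabi-Yau manifolds of any dimension are integers. Ionel-Parker \cite{IP} proved this for closed manifolds. Families of non-compact examples were obtained from the open/closed correspondence in \cite{Yu,YZZ}, and from compactifications of particular local geometries in \cite{MV}. If the dimension is allowed to grow, we can build smooth projective models for all \emph{conical} Calabi-Yau manifolds. This class contains the smooth semi-projective toric ones and the canonical bundles of all Fano manifolds.

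\begin{theorem}[See Theorem \ref{thm:BPS}]
For a conical Calabi-Yau manifold, the equivariant genus-zero BPS invariants with integral insertions, one of them compactly supported, are polynomials with integer coefficients.
\end{theorem}

\subsection{Scope of the results}
For $n\ge4$ our model $M$ may have orbifold points even when $X$ is smooth. We do not know whether they can always be avoided. Theorem \ref{thm:main2} concerns one brane and compactifies only the closed side of the correspondence.

\subsection{Outline of the paper}
Section \ref{sect:toric} fixes the toric notation and defines compact models. We construct them for $n\ge4$ in Section \ref{sect:high} and for $n=3$ in Section \ref{sect:three}. Section \ref{sect:OC} proves the open/closed correspondence, and Section \ref{sect:BPS} treats BPS integrality. Section \ref{sect:example} works out the case $X=\bC^3$.

\section{Toric Calabi-Yau orbifolds and compact models}\label{sect:toric}
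In this section, we describe toric Calabi-Yau orbifolds by height functions and isolate the properties of an embedding that preserve Gromov-Witten invariants. We write $r=n-1$.

\subsection{Height functions}
Let $V\subset\bZ^r$ be a finite set whose convex hull $P$ has dimension $r$. A function $\varphi:V\to\bR$ is a \emph{height function} if the lower convex hull of its graph is a simplicial complex having every point of the graph as a vertex. This complex projects to a triangulation $\cT$ of $P$. The cone over $\cT\times\{1\}$ is the fan of a semi-projective toric Calabi-Yau orbifold $X=X(V,\varphi)$. We assume throughout that maximal cones have full dimension, and then every such orbifold arises in this way. It is smooth exactly when $\cT$ is unimodular.

Let $D_v$, $v\in V$, be the toric divisors. Setting $k_v=D_v\cdot k$ identifies
$$
H_2(X;\bQ)=\Big\{k\in\bQ^V:\ \sum k_v=0,\ \sum k_vv=0\Big\}.
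$$
The moment polyhedron is
\begin{equation}\label{eqn:Delta}
\Delta=\{(p,q)\in\bR^r\times\bR:\ \ell_v:=\inner{p,v}+q+\varphi(v)\ge0\text{ for all }v\}.
\end{equation}
As a symplectic orbifold, $X$ is obtained from $\Delta\times(\bR/2\pi\bZ)^n$, with the form
$$
\omega=\sum dp_i\wedge d\theta_i+dq\wedge dt,
$$
by collapsing the circle in direction $(v,1)$ over the facet $\ell_v=0$. This construction is local on $\Delta$ \cite{LT,KarLer}. We have $[\omega]=2\pi\sum\varphi(v)D_v$ \cite{Gui}.

The affinization $\pi:X\to X_\aff$ is proper, and the core is the fiber over the cone point. A \emph{core neighborhood} is the preimage $U$ of a ball about the cone point for a weighted homogeneous norm. The contracting flow identifies the cohomology of $U$ with that of $X$, with or without compact supports. A connected compact curve in $X$ that meets $U$ lies in $U$.

\subsection{Enlargements}
Suppose $\cT$ is a subcomplex of a locally finite lattice triangulation $\cT'$ of a convex set, with toric orbifold $X'\supset X$. A \emph{barrier} is a convex function $\psi$ that is affine on the simplices of $\cT'$, zero on $P$, and positive elsewhere. We set $L_\psi=\sum\psi(v)D_v$.

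\begin{lemma}\label{lem:barrier}
Let $C\subset X'$ be a compact irreducible curve. If $\cT'$ is infinite, assume that $C$ lies in a compact toric divisor. Then $L_\psi\cdot C\ge0$. If equality holds and $C$ meets $X$, then $C\subset X$.
\end{lemma}

\begin{proof}
Convexity of $\psi$ makes $L_\psi$ nef. It is also effective with support $X'\setminus X$. A curve that meets both $X$ and this support therefore has positive degree.
\end{proof}

\begin{lemma}\label{lem:place}
Let $K\subset\Delta$ be compact. Let $v_1,\dots,v_m$ be lattice points, each outside the convex hull of $V$ and its predecessors. Then $\varphi$ extends to a height function on $V\cup\{v_1,\dots,v_m\}$ with the following properties.
\begin{enumerate}
\item Its triangulation is obtained by successively coning $v_i$ over the boundary simplices visible from $v_i$.
\item Its moment polyhedron agrees with $\Delta$ near $K$.
\item There is a barrier whose domains of linearity are iterated pyramids, with apexes among the $v_i$, over faces of $P$. Here $P$ and $\emptyset$ count as faces.
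\end{enumerate}
\end{lemma}

\begin{proof}
Choose heights $0\ll\varphi(v_1)\ll\dots\ll\varphi(v_m)$. This gives the placing triangulation in (1) \cite[Section 4.3]{DRS}, and the new inequalities in \eqref{eqn:Delta} are strict on $K$. For (3), apply the same procedure to the zero function on $P$.
\end{proof}

We refer to this operation as \emph{placing} the points $v_1,\dots,v_m$.

\subsection{Compact models}

\begin{definition}
A \emph{compact model} of $X$ consists of a closed symplectic Calabi-Yau orbifold $M$ of real dimension $2n$, a compatible almost complex structure $J$, and a holomorphic open embedding $j:U\to M$ of a core neighborhood, such that:
\begin{itemize}
\item[(M1)] $j^*:H^2(M;\bQ)\to H^2(U;\bQ)$ is surjective;
\item[(M2)] every connected closed $J$-holomorphic curve that meets $j(U)$ and has class in $j_*H_2(X;\bQ)$ lies in $j(U)$.
\end{itemize}
\end{definition}

Curve classes are taken in rational homology, and insertions in Chen-Ruan cohomology. We use the standard facts that Gromov-Witten invariants can be computed with any compatible $J$, and that the virtual class is local on the moduli space and agrees with the algebraic one where the target is algebraic \cite{CR,Sie}. For orbifolds we follow the usual convention of identifying the classes of \cite{CR} and \cite{AGV} there. The proof below identifies the moduli problems themselves.

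\begin{proposition}\label{prop:GW}
A compact model satisfies Theorem \ref{thm:main1}(2).
\end{proposition}

\begin{proof}
By (M1), $j_*$ is injective on $H_2(X;\bQ)$. By (M2), the open subset $\ev_1^{-1}(j(U))$ of $\Mbar_{g,s}(M,j_*\beta)$ is then the moduli space $\Mbar_{g,s}(U,\beta)$. This is also the open subset $\ev_1^{-1}(U)$ of $\Mbar_{g,s}(X,\beta)$. Both identifications come from open embeddings of the target, so they preserve the deformation theory. Represent $\gamma$ with compact support in $U$. Since $\ev_1$ is proper, the two invariants are the same compactly supported integral over $\Mbar_{g,s}(U,\beta)$.
\end{proof}

\section{Compact models in dimension at least four}\label{sect:high}
In this section, we prove the following statement by gluing a degeneration of tori to a flat torus bundle.

\begin{theorem}\label{thm:high}
Let $n\ge4$ and let $K\subset X$ be compact. Then $X$ has a compact model into which a neighborhood of $K$ embeds symplectically.
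\end{theorem}

We may assume that $K$ contains the core and is the preimage of a compact subset of $\Delta$, which we also denote by $K$.

\subsection{A periodic triangulation}

\begin{lemma}\label{lem:periodic}
There are a lattice $\Lambda=a\bZ^r$, a $\Lambda$-invariant set $\widetilde V\subset\bZ^r$ containing $V$, and, for every large $b>0$, an extension of $\varphi$ to $\widetilde V$ such that:
\begin{enumerate}
\item $\varphi(x)-\frac b2|x|^2$ is $\Lambda$-periodic;
\item the lower hull of $\varphi$ gives a triangulation of $\bR^r$ with vertex set $\widetilde V$ that contains $\cT$;
\item there is a barrier $\psi$ such that $\psi-\varphi$ is $\Lambda$-periodic on $\widetilde V$;
\item the infinite polyhedron $\widetilde\Delta$ defined by \eqref{eqn:Delta} agrees with $\Delta$ near $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ with $P\subset(-N/2,N/2)^r$ and put $\widetilde V=V+N\bZ^r$. For $x=v+N\lambda$, set
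$$
\psi_0(x)=\tfrac12(|x|^2-|v|^2).
$$
This vanishes on $V$ and is positive on $\widetilde V\setminus V$. Translation by $N\bZ^r$ changes $\psi_0$ by an affine function, and $\psi_0-\frac12|x|^2$ is bounded. Its lower hull therefore gives a periodic subdivision of $\bR^r$ into polytopes, with finitely many cells up to translation. Each $P+N\lambda$ is a cell.

Take a multiple $a$ of $N$ so large that every cell contains at most one point from each class modulo $\Lambda$ and meets at most one $\Lambda$-translate of $P$. Let $\epsilon$ be a small $\Lambda$-periodic function on $\widetilde V$, zero on $V+\Lambda$ and otherwise generic. Define
$$
\varphi(x)=b\psi_0(x)+\varphi(v)+\epsilon(x).
$$
For large $b$, its subdivision refines that of $\psi_0$, and on each cell it is the subdivision induced by $\varphi(v)+\epsilon(x)$. On $P+N\lambda$ this is the translate of $\cT$, so every point of $\widetilde V$ is a vertex.

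Suppose a minimal affinely dependent set lay in a cell of the refinement. By genericity, $\epsilon$ vanishes on it, so it lies in one $\Lambda$-translate of $P$. This is impossible because $\cT$ is a triangulation. Hence (1) and (2) hold. The lower hull $\psi$ of $b\psi_0$ gives (3). Finally, $\psi_0(x)\ge c(1+|x|^2)$ on $\widetilde V\setminus V$ for some $c>0$, which gives (4).
\end{proof}

\subsection{The degeneration}
Let $\widetilde Y$ be the symplectic toric orbifold over $\widetilde\Delta$. An element $\lambda\in\Lambda$ acts by
$$
(p,q,\theta,t)\longmapsto\big(p+b\lambda,\ q+\inner{p,\lambda}+\tfrac b2|\lambda|^2,\ \theta-t\lambda,\ t\big).
$$
This map preserves $\omega$, pulls $\ell_x$ back to $\ell_{x+\lambda}$, and matches the collapsed circles. The action is free and properly discontinuous. Put $Y=\widetilde Y/\Lambda$. For large $b$, a neighborhood of $K$ injects into $Y$.

The function $H=q-|p|^2/2b$ is invariant, and
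$$
\ell_x=H+\frac{|p+bx|^2}{2b}+O(1)
$$
uniformly in $x$. So $H$ is proper and bounded below on $Y$, and there is $H_0$ such that all $\ell_x>1$ where $H>H_0$.

\subsubsection{Complex structure}
Choose a convex function $\chi$ on $[0,\infty)$ that is smooth on $(0,\infty)$, vanishes on $[1,\infty)$, and equals $\frac12\ell\log\ell$ plus an affine function near $0$. Consider the $\Lambda$-invariant, locally finite sum
$$
\Phi=e^{-H}+\sum_{x\in\widetilde V}\chi(\ell_x).
$$
The function $e^{-H}$ has positive definite Hessian. Near any face of $\widetilde\Delta$, the function $\Phi$ is thus the sum of $\frac12\ell_x\log\ell_x$ over the adjacent facets and a smooth function with positive definite Hessian. So $\Phi$ is the symplectic potential of an invariant K\"ahler structure on $\widetilde Y$ \cite{Gui,Abr}, with holomorphic coordinates
$$
z_i=\exp(\partial_{p_i}\Phi+i\theta_i),\qquad w=\exp(\partial_q\Phi+it).
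$$
These extend to a local isomorphism from $\widetilde Y$ to the complex toric orbifold of the periodic triangulation. It is injective because $\Phi$ is strictly convex on every face. Its image contains all the divisors $D_x$, since they are compact and connected. In particular, a small core neighborhood $U$ of $X$ embeds holomorphically in $Y$. This defines $j$.

The lattice acts by $z_i\mapsto z_iw^{-\lambda_i}$ and fixes $w$. Hence $w$ and the nowhere vanishing holomorphic form
$$
\Omega=d\log z_1\wedge\dots\wedge d\log z_r\wedge dw
$$
descend to $Y$. The zero set of $w$ is the image of $\bigcup D_x$. We have $\log|w|\le-e^{-H}$, with equality where $H>H_0$. So for $H_1>H_0$, the set $Y_1=\{H\le H_1\}$ is the preimage of a closed disk under $w$. We choose $H_1$ so large that the interior of $Y_1$ contains $K$ and $j(U)$.

\subsubsection{The end}
On $\{H>H_0\}$, lift $t$ to $\bR$ and put $\xi=2\pi p/ab$ and $\eta=\theta+tp/b$. Then
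\begin{equation}\label{eqn:end}
\omega=\frac{ab}{2\pi}\sum d\xi_i\wedge d\eta_i+dH\wedge dt.
\end{equation}
The lattice $\Lambda$ fixes $\eta$ and translates $\xi$ by $2\pi\bZ^r$. Replacing $t$ by $t+2\pi$ changes $\eta$ to $\eta+a\xi$. So the end of $Y$ is a flat symplectic bundle over the $(H,t)$-cylinder with fiber $(\bR/2\pi\bZ)^{2r}$. Its monodromy is $u_{\pm aI}$, where for a symmetric matrix $S$ we write
$$
u_S(\xi,\eta)=(\xi,\eta+S\xi).
$$

\subsection{Flat torus bundles}
Let $\Gamma$ be the preimage of $\Sp(2r,\bZ)$ in the universal cover of $\Sp(2r,\bR)$, and let $\zeta\in\Gamma$ generate $\pi_1\Sp(2r,\bR)$. Let $\tilde u_S$ be the lift of $u_S$ along the path $u_{\tau S}$, $0\le\tau\le1$. The next lemma is where we use $n\ge4$.

\begin{lemma}\label{lem:comm}
Let $r\ge3$. There is $h\ge1$ such that, for every symmetric integer matrix $S$ and both signs, $\tilde u_S\zeta^{\pm(2h-2)}$ is a product of $h$ commutators in $\Gamma$.
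\end{lemma}

\begin{proof}
The map $S\mapsto\tilde u_S$ is a homomorphism. Let $A\in\SL(r,\bZ)$ act by $(\xi,\eta)\mapsto((A^T)^{-1}\xi,A\eta)$. Any lift $\tilde A$ satisfies
$$
[\tilde A,\tilde u_S]=\tilde u_{ASA^T-S},
$$
as one sees by continuity along $\tau S$. Take $A=I+E_{ij}$ and an index $k\neq i,j$. The additive map $S\mapsto ASA^T-S$ sends $E_{jk}+E_{kj}$ to $E_{ik}+E_{ki}$, and $E_{jj}$ to $E_{ii}+E_{ij}+E_{ji}$. So the images of these maps together generate all symmetric integer matrices. It follows that every $\tilde u_S$ is a product of at most $r^2$ commutators.

Next, in $\SL(2,\bZ)$ we have
$$
\left[\begin{pmatrix}1&1\\1&2\end{pmatrix},\begin{pmatrix}1&-1\\-1&2\end{pmatrix}\right]=-\begin{pmatrix}1&0\\6&1\end{pmatrix}.
$$
A lift of $-I$ to the universal cover of $\SL(2,\bR)$ is central, and its square is an odd power of the generator of $\pi_1$. The diagonal embedding $\SL(2,\bR)\to\Sp(2r,\bR)$ is multiplication by $r$ on $\pi_1$. We thus obtain a commutator $c\in\Gamma$ and an odd integer $e$ with
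$$
c^2=\zeta^{re}\tilde u_{12I}.
$$
By Culler \cite{Cul}, in any group the $2m$-th power of a commutator is a product of $m+1$ commutators. Taking $m=2l$, we see that $\zeta^{2rel}$ and its inverse are products of $2l+1+r^2$ commutators. Put $h=1+r|e|l$. Then $\tilde u_S\zeta^{\pm(2h-2)}$ is a product of $2l+1+2r^2$ commutators. Since $r\ge3$, this number is at most $h$ for large $l$, and we add trivial commutators.
\end{proof}

Let $\Sigma^\circ$ be an oriented surface of genus $h$ with one boundary circle. A relation
$$
\prod_{i=1}^h[\tilde A_i,\tilde B_i]=\tilde u_S\zeta^m
$$
in $\Gamma$ defines a flat symplectic vector bundle $\mathcal H$ over $\Sigma^\circ$ with integral holonomy and boundary holonomy $u_S$. The path $u_{\tau S}$ trivializes $\mathcal H$ on the boundary. By Milnor's obstruction formula \cite{Mil}, the relative first Chern number is $m$, up to a universal sign. The path fixes the vectors $\partial_{\eta_i}$, which frame a Lagrangian subbundle. So the boundary trivialization of $\det_\bC\mathcal H$ is $\partial_{\eta_1}\wedge\dots\wedge\partial_{\eta_r}$.

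By Lemma \ref{lem:comm}, we may choose $\mathcal H$ so that its boundary holonomy matches the end of $Y$ and its relative Chern number is $2h-2$.

\subsection{Proof of Theorem \ref{thm:high}}
Divide $\mathcal H$ by its lattice to get a torus bundle over $\Sigma^\circ$. Give it the sum of the flat fiberwise form in \eqref{eqn:end} and an area form on $\Sigma^\circ$ equal to $dH\wedge dt$ on a collar. Gluing it to $Y_1$ gives a closed symplectic orbifold $M$ containing a neighborhood of $K$. The function $w$ extends to a map $\Pi:M\to\Sigma$ onto a closed surface of genus $h$.

On the collar, the complex structure of $Y$ preserves the vertical tangent bundle, hence also its symplectic complement. We extend it by choosing a complex structure on $\Sigma$ and a compatible complex structure on the vertical bundle over $\Sigma^\circ$. The result is a compatible $J$ for which $\Pi$ is holomorphic.

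Over $\Sigma^\circ$ we have $\det_\bC TM\cong\Pi^*(\det_\bC\mathcal H\otimes T\Sigma)$. Over the disk, $\det_\bC TM$ is trivialized by $\Omega$. On the collar this trivialization is, up to a constant, the product of $\partial_{\eta_1}\wedge\dots\wedge\partial_{\eta_r}$ and $\partial_w$. Therefore $\det_\bC TM$ is pulled back from a line bundle on $\Sigma$ of degree
$$
(2h-2)+(2-2h)=0,
$$
and $M$ is Calabi-Yau.

The divisors $D_x$, $x\in\widetilde V/\Lambda$, define classes on $M$ whose restrictions span $H^2(U;\bQ)$. This proves (M1). For (M2), consider
$$
L=\frac{[\omega]}{2\pi}+\sum_{x\in\widetilde V/\Lambda}(\psi-\varphi)(x)D_x\ \in H^2(M;\bR).
$$
It restricts to $[\omega]/2\pi$ on smooth fibers and pulls back to $L_\psi$ on the cover $\widetilde Y$. In particular $j^*L=0$.

Let $C$ be a non-constant curve as in (M2). It has degree zero over $\Sigma$, so it lies in a fiber. Since $L\cdot C=0$, this is the fiber $w=0$. Each irreducible component of $C$ lifts to a compact curve in some $D_x$. By Lemma \ref{lem:barrier}, all these lifts have $L_\psi$-degree zero. If a component meets $j(U)$, then one of its lifts meets $U$. By the same lemma this lift lies in $X$, hence in $U$. Since $C$ is connected, (M2) follows. \qed

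\section{Compact models in dimension three}\label{sect:three}
In this section, we construct the model as a crepant resolution of a quotient of a twistor space.

\begin{theorem}\label{thm:three}
Let $n=3$ and let $K\subset X$ be compact. Then $X$ has a compact model into which a neighborhood of $K$ embeds symplectically. If $X$ is smooth, the model is a manifold.
\end{theorem}

\subsection{The local model}
Choose a prime $N\ge5$ so large that, after a translation, $P$ lies in the interior of the triangle $P_N$ with vertices $(0,0),(N,0),(0,N)$. A lattice polygon that strictly contains $P$ has a vertex outside $P$. Removing such vertices one at a time and reversing the order, we can place all lattice points of $P_N\setminus P$.

Lemma \ref{lem:place} gives a toric orbifold $Y\supset X$, a height function $\varphi'$, and a barrier $\psi$. A neighborhood of $K$ embeds symplectically in $Y$. We have
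$$
Y_\aff=\bC^3/G,\qquad G=\{\mathrm{diag}(a,b,(ab)^{-1}):a^N=b^N=1\}.
$$
All lattice points on the boundary of $P_N$ are used, so $Y$ is smooth away from its core. If $X$ is smooth, then all lattice points of $P_N$ are used and $Y$ is smooth. Subtracting an affine function, we assume that $\varphi'$ vanishes at the three corners.

\subsection{A global quotient}

\begin{lemma}\label{lem:twistor}
There is a closed connected symplectic 6-manifold $(Z,\omega_Z)$ with a symplectic $G$-action such that the canonical bundle is equivariantly trivial and some fixed point $z_0$ has tangent representation $\bC^3$ as above.
\end{lemma}

\begin{proof}
By \cite[Proposition 2 and Lemma 3]{FP1}, the twistor space $\mathrm{SO}_0(4,1)/\mathrm U(2)$ of hyperbolic 4-space has an invariant symplectic form, an invariant compatible almost complex structure, and an invariant complex volume form. Its isotropy representation is $\bC^2\oplus\Lambda^2(\bC^2)^*$.

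Let $F$ be the $N$-th cyclotomic field and $F_0\neq\bQ$ its maximal real subfield. Choose $\varepsilon\in F_0$ that is positive at one real place and negative at all others. The quadratic form
$$
x_1\bar x_1+x_2\bar x_2-\varepsilon x_0^2\qquad\text{on }F\oplus F\oplus F_0
$$
has signature $(4,1)$ at the first place and is definite at the others. The stabilizer of $\mathcal O_F\oplus\mathcal O_F\oplus\mathcal O_{F_0}$ is therefore a cocompact lattice in $\mathrm{SO}_0(4,1)$, and it has a torsion-free normal subgroup of finite index \cite{Bor}. Let $Z$ be the quotient of the twistor space by this subgroup. The lattice contains $\mu_N\times\mu_N\subset\mathrm U(2)$, which acts on $Z$ as required.
\end{proof}

Let $S\subset Z$ be the locus of points with non-trivial stabilizer. Stabilizers act faithfully on tangent spaces through $\mathrm{SU}(3)$. So $S$ is a finite union of points and closed connected symplectic surfaces, each surface being fixed by a subgroup of order $N$. Call a point \emph{special} if it is isolated in $S$ or fixed by $G$. There are finitely many special points, and distinct fixed surfaces meet only at such points.

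\begin{lemma}\label{lem:Kahler}
There is a $G$-invariant compatible almost complex structure on $Z$ that is integrable near $S$ and flat near the special points.
\end{lemma}

\begin{proof}
Use equivariant Darboux charts at the special points. Let $C$ be a fixed surface with symplectic normal bundle $\nu$. Choose a complex structure on $C$, a compatible Hermitian structure on $\nu$, and a unitary connection, all invariant and standard in the charts. Since $C$ is a curve, the connection makes $\nu$ holomorphic. The form $\omega_Z|_C+\frac12\ddb|v|^2$ is K\"ahler near the zero section and flat over the charts.

Choose an equivariant tubular neighborhood that is standard in the charts and matches the two symplectic forms along $C$. The fiberwise radial primitive of their difference vanishes near the special points. So Moser's argument carries the K\"ahler structure to a neighborhood of $C$ without changing it near those points. Thin tubes around distinct surfaces overlap only where all the structures are the flat one. Finally, extend over $Z$ using the contractibility of the space of invariant compatible structures.
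\end{proof}

\subsection{The resolution}
Near a point of $S$, the quotient $Z/G$ is now biholomorphic to $\bC^3/A$ for a diagonal group $A\subset\SL(3,\bC)$. This is the affine toric Calabi-Yau variety of a lattice triangle. Its lattice points other than the corners correspond to the elements of $A$ of age one. Those on an edge correspond to the non-trivial elements fixing a surface through the point. We assign heights $G$-invariantly, with height zero at all corners.
\begin{itemize}
\item At $z_0$ we use $\varphi'$. This also assigns heights to the three surfaces through $z_0$.
\item On any other surface, the element with normal eigenvalues $e^{\pm2\pi ik/N}$ gets height $-k(N-k)$.
\item At any other special point, an interior lattice point $v$ gets height $-R+|v|^2$ plus a small generic number, where $R\gg0$.
\end{itemize}

We check that these are height functions. They are strictly convex along edges, which suffices at non-special points. The triangle of a special point has interior lattice points: either it is $P_N$, or the singularity is isolated. For large $R$, every lattice point is a vertex of the lower hull, and every lower 2-face has an interior vertex. A lower 2-face with more than three vertices would then contain an affine dependence involving an interior point, and genericity excludes this.

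The corresponding toric modifications glue, because away from special points each is the minimal resolution of a transverse $A_{N-1}$ singularity. We obtain an almost complex orbifold $(M,J)$ and a holomorphic map
$$
\Pi:M\to Z/G,
$$
which near $z_0$ is $Y\to Y_\aff$. The space $M$ is smooth outside $\Pi^{-1}(z_0)$, and is a manifold if $X$ is smooth. Write $E=\bigcup E_\alpha=\Pi^{-1}(S/G)$ for the exceptional set and $\varphi_\alpha$ for the height of the divisor $E_\alpha$.

By Lemma \ref{lem:twistor}, $Z$ has an invariant nowhere vanishing $(3,0)$-form. In a holomorphic chart it is $dx_1\wedge dx_2\wedge dx_3$ times an invariant nowhere vanishing function. Since the modification is crepant, it extends to a continuous trivialization of the canonical bundle of $M$.

\subsection{Proof of Theorem \ref{thm:three}}
We first construct the symplectic form. Cover $S/G$ by finitely many holomorphic charts $O_i$ as above. We center $O_0$ at $z_0$ and arrange that the others avoid a flat ball $B\subset O_0$ about $z_0$. Fix concentric balls $B''\Subset B'\Subset B$.

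On $\Pi^{-1}(O_i)$, the heights define a toric K\"ahler form $\omega_i$. Off $E$ it equals $\ddb u_i$, where $u_i+\sum\varphi_\alpha\log|s_\alpha|^2$ is smooth for local equations $s_\alpha$ of $E_\alpha$. Hence the differences $u_i-u_{i'}$ are smooth. For $\omega_0$ we take the pullback of the form on $Y$ by a dilation of $\bC^3$, so large that $(\Pi^{-1}(B''),\omega_0)$ contains a symplectic copy of a neighborhood of $K$.

Choose non-negative orbifold-smooth functions $\chi_i$ supported in $O_i$, with $\sum\chi_i=1$ near $S/G$ and $\chi_0=1$ on $B$. Put $u=\sum\chi_iu_i$, and fix a Hermitian form $\kappa$ on $M$. Near a point of $E$ over $O_{i'}$,
$$
\ddb u=\sum_i\chi_i\omega_i+\sum_i\Big((u_i-u_{i'})\,\ddb\chi_i+2\,\mathrm{Re}\big(i\partial\chi_i\wedge\bar\partial(u_i-u_{i'})\big)\Big).
$$
The derivatives of $\chi_i$ are bounded with respect to $\omega_Z$, and those of $u_i-u_{i'}$ are bounded with respect to $\kappa$. By the Cauchy-Schwarz inequality and compactness, there are constants $c,C>0$ with
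\begin{equation}\label{eqn:estimate}
\ddb u\ge c\kappa-C\,\Pi^*\omega_Z\qquad\text{on }M\setminus E.
\end{equation}

On $B$, replace the flat potential of $\omega_Z$ by a convex non-decreasing function of $|x|^2$ that is constant on $B'$ and unchanged near $\partial B$. This gives a closed semi-positive form $\omega_Z'$. Set
$$
\omega_\delta=\delta^{-1}\Pi^*\omega_Z'+\ddb u.
$$
Over $B$ we have $\omega_\delta\ge\omega_0$, with equality over $B'$. Elsewhere $\omega_\delta\ge c\kappa$ for small $\delta$, by \eqref{eqn:estimate}.

Near $E$, the form $\omega_\delta$ is locally $\omega_{i'}$ plus $\ddb$ of a continuous function. So it has continuous local potentials with pluriharmonic differences. They are strictly plurisubharmonic, since the lower bound extends across the analytic set $E$. Richberg's regularization \cite{Ric}, \cite[Section 3.2]{CE} smooths such potentials by adding one continuous function. It preserves strict plurisubharmonicity and can be taken to change nothing on a compact set near which the potentials are already smooth. We apply it in a neighborhood of $E$, relative to the boundary of that neighborhood and to $\Pi^{-1}(\overline{B''})$. The result is a symplectic form on $M$, compatible with $J$ and equal to $\omega_0$ over $B''$. Thus $M$ is a closed symplectic Calabi-Yau containing a neighborhood of $K$.

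A small core neighborhood $U\subset X\subset Y$ lies over $B$, which defines $j$. For $v\in V$, the divisor $D_v\subset Y$ is compact because $v$ is interior to $P_N$. This proves (M1).

A curve with class in $j_*H_2(X;\bQ)$ has zero area for $\Pi^*\omega_Z$. If it is connected, it therefore lies in one fiber of $\Pi$. If it meets $j(U)$, this fiber lies in $Y$. Subtracting an affine function from $\psi$ shows that $L_\psi$ is linearly equivalent to a combination of the $E_\alpha$. So $L_\psi$ extends to a class on $M$ that vanishes on $j_*H_2(X;\bQ)$. Lemma \ref{lem:barrier} and connectedness give (M2). \qed

\subsection{The topological vertex}

\begin{corollary}\label{cor:vertex}
Let $X$ be smooth, and let $\beta\neq0$ be such that every connected curve of class $\beta$ in $X$ lies in the core. Then $\Mbar_{g,0}(M,j_*\beta)=\Mbar_{g,0}(X,\beta)$ for all $g$, and $N^M_{g,j_*\beta}=N^X_{g,\beta}$.
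\end{corollary}

\begin{proof}
Let $C$ be a connected curve of class $j_*\beta$ in $M$. It lies in a fiber of $\Pi$ and has non-zero intersection with some $D_v$, $v\in V$. So it lies over $z_0$. Since $L_\psi\cdot C=0$, it lies in the toric open subset of $Y$ belonging to one domain of linearity of $\psi$.

If this domain is $P$, then $C\subset X$ and we are done. Otherwise, by Lemma \ref{lem:place}(3), it is a unimodular triangle or a pyramid over an edge of $P$. The first case gives $\bC^3$, which has no compact curves. The second gives $A\times\bC$ for a toric surface $A$, with $A\times\bC^*\subset X$. Translating $C$ in the second factor then produces curves of class $\beta$ in $X$ that leave every compact set. This contradicts the hypothesis.
\end{proof}

The hypothesis excludes only classes supported on a chain of $(0,-2)$-curves along one edge of $P$. For those classes the invariants of $X$ exist only equivariantly.

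\section{The open/closed correspondence}\label{sect:OC}
In this section, we express disk invariants as invariants of a toric 4-orbifold with a compactly supported, non-equivariant insertion, and then apply Theorem \ref{thm:high}. The comparison of hypergeometric series goes back to \cite{LM,FL,LY2}. The new ingredient is the insertion of Lemma \ref{lem:insertion}.

\subsection{Open geometry}
Let $X=X(V,\varphi)$ be a smooth 3-fold. An outer brane $\cL$ meets the toric line dual to a boundary edge of $\cT$. Choose coordinates in which the adjacent triangle has vertices
$$
b_1=(1,0),\qquad b_2=(0,1),\qquad b_3=(0,0),
$$
and the boundary edge is $b_2b_3$. The first coordinate is then non-negative on $P$. We abbreviate the index $b_i$ by $i$.

Let $\mathfrak p$ be the fixed point of this triangle and $\mathsf u_i=D_i|_{\mathfrak p}$ its weights for the Calabi-Yau torus, so that $\mathsf u_1+\mathsf u_2+\mathsf u_3=0$. With the sign convention of \cite{LY2,YZZ}, the disk invariant with framing $f\in\bZ$ is
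\begin{equation}\label{eqn:disk}
N^{X,\cL,f}_{\beta,d}=(-1)^{df}\,\frac{\prod_{m=1}^{d-1}(d\mathsf u_2/\mathsf u_1+m)}{d\cdot d!}\left\langle\frac{[\mathfrak p]}{z(z-\psi_1)}\right\rangle^X_{0,\beta},
\end{equation}
evaluated first at $z=\mathsf u_1/d$ and then at $\mathsf u_2=f\mathsf u_1$. Here $\psi_1$ is the descendant class, and the bracket is $1$ for $\beta=0$. The proof below shows in particular that these evaluations are defined.

\subsection{Closed geometry}
Regard $P$ as lying in $\bR^2\times\{0\}\subset\bR^3$. Form the pyramid over $\cT$ with apex $e_-=(0,0,1)$, and then place $e_+=(-1,-f,1)$. This gives a triangulated polytope $\widetilde P$, whose toric orbifold $\widetilde X$ is the 4-orbifold of \cite{LY2}. The segment $e=e_+e_-$ is an edge of $\widetilde P$, and $b_2b_3e_+e_-$ is one of its tetrahedra.

We enlarge $\widetilde X$ by Lemma \ref{lem:place}. Let $F_1,F_2$ be the two facets of $\widetilde P$ containing $e$. First place a lattice point $v'$ strictly beyond $F_1$ and strictly beneath $F_2$. Then place further points until the convex hull contains $\widetilde P$ in its interior. Call the result $X'$, and let $\psi$ be the barrier for $\widetilde X\subset X'$.

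Let $E_\pm\subset X'$ be the divisors of $e_\pm$. They are compact. Let $B\in H_2(X';\bQ)$ be the class whose only non-zero entries are
$$
(B_1,B_2,B_3,B_{e_+},B_{e_-})=(1,f,-1-f,1,-1).
$$
This identifies $H_2(X,\cL)=H_2(X)\oplus\bZ B$ with a subgroup of $H_2(X';\bQ)$.

\begin{lemma}\label{lem:insertion}
There is a class $\gamma\in H^4_c(X';\bQ)$ such that, for $v\in V$,
$$
\int_{X'}\gamma\,E_-D_v=\begin{cases}1&\text{if }v=b_3,\\-1&\text{if }v=b_2,\\0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
The intersection $D=E_+\cap E_-$ is a compact toric orbifold surface. Its toric curves $C_v=D\cap D_v$ are indexed by the vertices of the link of $e$, which include $b_2$ and $b_3$.

After $v'$ is placed, the triangle spanned by $e$ and $v'$ lies on the boundary. It is later covered by a tetrahedron with a new apex $v''$. So $v'$ and $v''$ are adjacent vertices of the link, and neither lies in $V$. The remaining curves $C_v$ therefore form a basis of $H_2(D;\bQ)$. Since $H^2(X';\bQ)\to H^2(D;\bQ)$ is surjective, there is a divisor class $A$ on $X'$ with any prescribed degrees on these curves. Choose the degrees in the statement and set $\gamma=E_+A$.
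\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:OC}
Let $M$ be a compact model of $X'$. For all $\beta\in H_2(X;\bZ)$ and $d\ge1$,
$$
N^{X,\cL,f}_{\beta,d}=\inner{\gamma}^{X'}_{0,\beta+dB}=\inner{j_!\gamma}^M_{0,j_*(\beta+dB)}.
$$
\end{theorem}

A compact model exists by Theorem \ref{thm:high}, so this proves Theorem \ref{thm:main2}. We use the toric mirror theorem \cite{Giv,CCIT} in the following form. For a semi-projective toric Calabi-Yau orbifold, let $\mathbb K$ be the set of rational curve classes $k$ for which $\{v:k_v\notin\bZ_{\ge0}\}$ spans a simplex. Put
$$
I=\sum_{k\in\mathbb K}Q^k\prod_v\frac{\prod_{m\le0}(D_v+mz)}{\prod_{m\le k_v}(D_v+mz)}\,\mathbf 1_k,
$$
where $m$ runs over $k_v+\bZ$, and $\mathbf 1_k$ is the unit of the sector given by the fractional parts of the $-k_v$. If $I=1+\tau/z+O(z^{-2})$ with $\tau$ an untwisted divisor class, then
\begin{equation}\label{eqn:mirror}
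I=e^{\tau/z}\Big(1+\sum_{k\ne0}Q^ke^{\tau\cdot k}\,\ev_*\frac{[\Mbar_{0,1}(k)]^{\mathrm{vir}}}{z(z-\psi_1)}\Big).
\end{equation}
This holds equivariantly and non-equivariantly. The $k$-th term of $I$ is $O(z^{-o})$, where $o$ is the age of $\mathbf 1_k$ plus the number of negative integers among the $k_v$.

\begin{proof}[Proof of Theorem \ref{thm:OC}]
The second equality is Proposition \ref{prop:GW}. We prove the first by computing both sides.

\emph{Closed side.} Let $k\in\mathbb K$ for $X'$. Choose a maximal simplex outside which all $k_v\ge0$, and let $\ell$ be the affine function that agrees with $\psi$ on it. Then
$$
L_\psi\cdot k=\sum(\psi-\ell)(v)k_v\ge0.
$$
Equality forces $k$ to be supported on a domain of linearity of $\psi$, and hence on $\widetilde P$ by Lemma \ref{lem:place}(3). Since $L_\psi$ is nef, we may set $Q^k=0$ in \eqref{eqn:mirror} whenever $L_\psi\cdot k>0$. The remaining classes satisfy
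\begin{equation}\label{eqn:relation}
k_{e_+}=-k_{e_-}=:d,\qquad\sum_{v\in V}k_v=0,\qquad\sum_{v\in V}k_vv=d\,(1,f).
\end{equation}

If $d=0$, we get the terms of the $I$-function of $X$. If $d\notin\bZ$, then some $k_v$ with $v\in V$ is also fractional, and the age is at least two. If $d$ is a non-zero integer, then one of $k_{e_\pm}$ is a negative integer and some $k_v$ with $v\in V$ is negative, so again $o\ge2$. Hence $\tau=\sum_{v\in V}g_v(Q)D_v$, with the same series $g_v$ as in the equivariant mirror map of $X$.

Fix an integer $d\ge1$. The untwisted terms of order $z^{-2}$ come from the integral $k$ having exactly one negative entry $k_v$ with $v\in V$. Such a $k$ lies in $\mathbb K$, because $ve_-$ is an edge. It contributes $c_v(k)E_-D_v$, where
$$
c_v(k)=\frac{(-1)^{d+k_v}(-k_v-1)!}{d\prod_{v'\in V\setminus\{v\}}k_{v'}!}.
$$
Set $c_v(k)=0$ for all other $k$. Pairing the coefficient of $z^{-2}$ in \eqref{eqn:mirror} with $\gamma$ gives
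\begin{equation}\label{eqn:closed}
\sum_\beta\inner{\gamma}^{X'}_{0,\beta+dB}\,Q^\beta e^{\tau\cdot(\beta+dB)}=\sum_\beta(c_3-c_2)(\beta+dB)\,Q^\beta.
\end{equation}

\emph{Open side.} Restrict the equivariant identity \eqref{eqn:mirror} for $X$ to $\mathfrak p$, set $z=\mathsf u_1/d$, and multiply by the prefactor in \eqref{eqn:disk}. Write $\mathsf f=\mathsf u_2/\mathsf u_1$. For a class $\beta$, put
$$
(k_1,k_2,k_3)=(\beta_1+d,\ \beta_2+d\mathsf f,\ \beta_3-d-d\mathsf f),
$$
and $k_v=\beta_v$ for the other $v\in V$. The $\beta$-term of $I|_{\mathfrak p}$ vanishes unless $k_v\ge0$ for all $v\ne b_2,b_3$. In that case
$$
\sigma:=\sum_{v\ne b_2,b_3}k_v=-k_2-k_3
$$
is a positive integer, by the first coordinate of the last relation in \eqref{eqn:relation}. The factors involving $\mathsf f$ telescope, and the $\beta$-term times the prefactor is
\begin{equation}\label{eqn:term}
\frac{(-1)^{df+\beta_3}}{d\prod_{v\ne b_2,b_3}k_v!}\prod_{m=1}^{\sigma-1}(k_2+m).
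\end{equation}
This is a polynomial in $\mathsf f$, so we may set $\mathsf f=f$. Then $k=\beta+dB$ and the sign becomes $(-1)^{d+k_3}$. There are three cases.
\begin{itemize}
\item If $k_2\ge0$, the product is $(-k_3-1)!/k_2!$, and \eqref{eqn:term} equals $c_3(k)$.
\item If $k_3\ge0$, the product is $(-1)^{\sigma-1}(-k_2-1)!/k_3!$, and \eqref{eqn:term} equals $-c_2(k)$.
\item If both are negative, the product vanishes.
\end{itemize}
Moreover, $\tau|_{\mathfrak p}/z$ becomes $\tau\cdot dB$. Therefore
$$
\sum_\beta N^{X,\cL,f}_{\beta,d}\,Q^\beta e^{\tau\cdot(\beta+dB)}=\sum_\beta(c_3-c_2)(\beta+dB)\,Q^\beta.
$$
The series $g_v$ have no constant term, so comparison with \eqref{eqn:closed} proves the theorem.
\end{proof}

\section{Application to BPS integrality}\label{sect:BPS}
In this section, we allow the dimension of the model to grow and obtain smooth projective models. The target need not be toric.

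\subsection{Conical Calabi-Yau manifolds}
Let $X$ be a smooth variety with an action of an algebraic torus $T$. We call $X$ a \emph{conical Calabi-Yau manifold} if:
\begin{itemize}
\item $R=H^0(X,\mathcal O_X)$ is finitely generated and $X\to X_\aff=\operatorname{Spec}R$ is projective;
\item some cocharacter of $T$ is \emph{conical}, meaning that it grades $R$ non-negatively with $R_0=\bC$;
\item $X$ has a nowhere vanishing holomorphic volume form $\Omega$ that is an eigenvector of $T$.
\end{itemize}
Here we record curve classes by their degrees on line bundles. Let $\gamma_1\in H^*_{T,c}(X;\bZ)$ and $\gamma_2,\dots,\gamma_s\in H^*_T(X;\bZ)$ have even degree. Following \cite{KP}, define BPS invariants $n_\beta\in H_T^*(\mathrm{pt};\bQ)$, for $\beta\neq0$, by
\begin{equation}\label{eqn:KP}
\inner{\gamma_1,\dots,\gamma_s}^{X,T}_{0,\beta}=\sum_{m\mid\beta}m^{s-3}\,n_{\beta/m}.
\end{equation}
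Ionel-Parker \cite[Section 9]{IP} proved that the non-equivariant numbers defined by \eqref{eqn:KP} are integers for every closed symplectic Calabi-Yau manifold of real dimension at least six.

\subsection{Projective models and integrality}

\begin{theorem}\label{thm:BPS}
Let $X$ be a conical Calabi-Yau manifold. Then $n_\beta\in H^*_T(\mathrm{pt};\bZ)$ for all $\beta\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the non-equivariant limit.} Fix a conical cocharacter, and let $\delta$ be the degree of $\Omega$. Let $m\ge2$ be divisible by the degrees of a set of homogeneous generators of $R$. Take $c\ge\dim X_\aff$ large and put $l=cm-1-\delta$, so that $l\ge c+3$. Give the variables $x_0,\dots,x_l$ degree one and form
$$
\mathcal X=\big(X\times(\bC^{l+1}\setminus0)\big)/\bC^*.
$$
This is smooth, with canonical bundle $\mathcal O(-cm)$. It is projective over the complement of $\operatorname{Proj}R$ in $\operatorname{Proj}R[x]$.

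The elements of degree $m$ in $R[x]$ have no common zero on $\operatorname{Proj}R[x]$. Since $\dim\operatorname{Proj}R<c$, a general set of $c$ such elements has no common zero on $\operatorname{Proj}R$. Their zero locus $W\subset\mathcal X$ is therefore projective. It is smooth by Bertini's theorem and has trivial canonical bundle by adjunction.

Over the cone point of $X_\aff$, the equations define a non-empty smooth complete intersection in $\bP^l$. At one of its points, the implicit function theorem solves the equations for $c$ of the affine coordinates. This identifies an open subset of $W$ with $U\times\mathbb B$, where $U$ is a core neighborhood in $X$ and $\mathbb B\subset\bC^{l-c}$ is a ball.

A connected curve in $W$ of $\mathcal O(1)$-degree zero maps to a point of $\operatorname{Proj}R[x]$. If it meets $U\times\mathbb B$, it lies in one slice $U\times\{y\}$. In genus zero, the moduli space of such curves is the product of that of $U$ with $\mathbb B$, and it carries the product virtual class.

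Extend $\gamma_1\times[\mathrm{pt}]$ by zero to $W$. The equivariant classes $\gamma_2,\dots,\gamma_s$ give integral classes on $W$ through the Borel construction. Every line bundle on $X$ can be linearized and so gives a line bundle on $W$. With these insertions, the non-equivariant invariant of $X$ in class $\beta$ is the sum of the invariants of $W$ over the classes that have $\mathcal O(1)$-degree zero and induce $\beta$. The sum is finite, since an ample class of $W$ is among these line bundles. Formula \eqref{eqn:KP} is compatible with summing over the fibers of a homomorphism of lattices. So the theorem of Ionel-Parker for $W$ shows that the non-equivariant limit of $n_\beta$ is an integer.

\emph{Step 2: all coefficients.} The conical cocharacters are the lattice points of an open cone, so they include a basis of the cocharacter lattice. Use it to identify $T=(\bC^*)^t$. For large $l$, put
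$$
X^\sharp=\big(X\times\bC\times(\bC^{l+1}\setminus0)^t\big)/T.
$$
Here the coordinates on the $i$-th copy of $\bC^{l+1}$ have degree $-1$ for the $i$-th factor of $T$ and degree zero for the others. The coordinate $y$ on $\bC$ has degree $(l+1,\dots,l+1)-\deg\Omega$, which is positive.

The product volume form is invariant, so $X^\sharp$ is Calabi-Yau. It is projective over its affinization, because the locus removed from $X_\aff\times\bC\times(\bC^{l+1})^t$ is the unstable locus for the character $(-1,\dots,-1)$. A conical cocharacter acting on $X\times\bC$ alone makes $X^\sharp$ conical.

Now $X^\sharp$ is a bundle over $(\bP^l)^t$ with fiber $X\times\bC$. Its genus-zero moduli spaces in fiber classes are the associated bundles with fiber $\Mbar_{0,s}(X,\beta)\times\bC$. Multiply $\gamma_1$ by the Thom class of $\{y=0\}$ and by a monomial in the hyperplane classes. The result is integral and compactly supported. As the monomial varies, the invariants of $X^\sharp$ give, up to sign, all coefficients of $\inner{\gamma_1,\dots,\gamma_s}^{X,T}_{0,\beta}$ of degree at most $l$ in each variable. Step 1 applied to $X^\sharp$ completes the proof.
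\end{proof}

\section{Example: $\bC^3$}\label{sect:example}
In this section, we illustrate Theorem \ref{thm:OC} for $X=\bC^3$ and a framing $f\ge1$. The polytope $\widetilde P$ has the five vertices $b_1,b_2,b_3,e_\pm$, with the single relation
$$
b_1+fb_2+e_+=(1+f)b_3+e_-.
$$
So $\widetilde X$ is the total space of $\mathcal O(-1)\oplus\mathcal O(-1-f)$ over $\bP(1,1,f)$. The mirror map is trivial and $c_2=0$. Theorem \ref{thm:high} gives a closed symplectic Calabi-Yau orbifold $M$ of real dimension eight that contains a neighborhood of this surface. It fibers over a Riemann surface with general fiber a 6-torus, and
$$
\inner{j_!\gamma}^M_{0,dB}=c_3(dB)=\frac{(-1)^{df}}{d^2}\binom{df+d-1}{d-1}.
$$
These are the framed disk invariants of $\bC^3$. For $f=1$ they begin $-1,\frac34,-\frac{10}9,\frac{35}{16}$, and \eqref{eqn:KP} gives the BPS invariants $-1,1,-1,2$.

\begin{thebibliography}{99}

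\bibitem{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem{Abr} M. Abreu, \emph{K\"ahler metrics on toric orbifolds}, J. Differential Geom. 58 (2001).

\bibitem{AKMV} M. Aganagic, A. Klemm, M. Mari\~no, C. Vafa, \emph{The topological vertex}, Comm. Math. Phys. 254 (2005).

\bibitem{BBBG} V. Balasubramanian, P. Berglund, V. Braun, I. Garc\'ia-Etxebarria, \emph{Global embeddings for branes at toric singularities}, arXiv:1201.5379.

\bibitem{Bauer} S. Bauer, \emph{Almost complex 4-manifolds with vanishing first Chern class}, J. Differential Geom. 79 (2008).

\bibitem{Bor} A. Borel, \emph{Compact Clifford-Klein forms of symmetric spaces}, Topology 2 (1963).

\bibitem{CR} W. Chen, Y. Ruan, \emph{Orbifold Gromov-Witten theory}, Contemp. Math. 310 (2002).

\bibitem{CKYZ} T.-M. Chiang, A. Klemm, S.-T. Yau, E. Zaslow, \emph{Local mirror symmetry: calculations and interpretations}, Adv. Theor. Math. Phys. 3 (1999).

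\bibitem{CE} K. Cieliebak, Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem{Cul} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology 20 (1981).

\bibitem{DRS} J. De Loera, J. Rambau, F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{FL} B. Fang, C.-C. M. Liu, \emph{Open Gromov-Witten invariants of toric Calabi-Yau 3-folds}, Comm. Math. Phys. 323 (2013).

\bibitem{FP1} J. Fine, D. Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010), arXiv:0905.3237.

\bibitem{FP2} J. Fine, D. Panov, \emph{The diversity of symplectic Calabi-Yau six-manifolds}, J. Topol. 6 (2013), arXiv:1108.5944.

\bibitem{Giv} A. Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160 (1998).

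\bibitem{Gui} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994).

\bibitem{IP} E.-N. Ionel, T. Parker, \emph{The Gopakumar-Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018).

\bibitem{KanLau} A. Kanazawa, S.-C. Lau, \emph{Local Calabi-Yau manifolds of type $\tilde A$ via SYZ mirror symmetry}, J. Geom. Phys. 139 (2019).

\bibitem{KarLer} Y. Karshon, E. Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA 11 (2015).

\bibitem{KKTV} S. Katz, H.-C. Kim, H.-C. Tarazi, C. Vafa, \emph{Swampland constraints on 5d $\mathcal N=1$ supergravity}, arXiv:2004.14401.

\bibitem{KP} A. Klemm, R. Pandharipande, \emph{Enumerative geometry of Calabi-Yau 4-folds}, Comm. Math. Phys. 281 (2008).

\bibitem{LM} W. Lerche, P. Mayr, \emph{On $N=1$ mirror symmetry for open type II strings}, arXiv:hep-th/0111113.

\bibitem{LT} E. Lerman, S. Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997).

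\bibitem{LLLZ} J. Li, C.-C. M. Liu, K. Liu, J. Zhou, \emph{A mathematical theory of the topological vertex}, Geom. Topol. 13 (2009).

\bibitem{Li} T.-J. Li, \emph{Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006).

\bibitem{LY1} C.-C. M. Liu, S. Yu, \emph{Open/closed correspondence via relative/local correspondence}, Adv. Math. 410 (2022).

\bibitem{LY2} C.-C. M. Liu, S. Yu, \emph{Orbifold open/closed correspondence and mirror symmetry}, arXiv preprint, 2022.

\bibitem{MV} H. Maennel, P. Vanhove, \emph{Equal-mass sunset integrals and genus-zero local Gromov-Witten theory of Calabi-Yau $n$-folds}, arXiv:2610.10828.

\bibitem{Mayr} P. Mayr, \emph{$N=1$ mirror symmetry and open/closed string duality}, arXiv:hep-th/0108229.

\bibitem{Mil} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958).

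\bibitem{Mum} D. Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compos. Math. 24 (1972).

\bibitem{Rez} A. Reznikov, \emph{Symplectic twistor spaces}, Ann. Global Anal. Geom. 11 (1993).

\bibitem{Ric} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).

\bibitem{Sie} B. Siebert, \emph{Algebraic and symplectic Gromov-Witten invariants coincide}, Ann. Inst. Fourier 49 (1999).

\bibitem{Vafa} C. Vafa, \emph{The string landscape and the swampland}, arXiv:hep-th/0509212.

\bibitem{Wu} J. Wu, \emph{Aspherical symplectic manifolds with positive first Chern degree}, arXiv:2610.34998.

\bibitem{Yu} S. Yu, \emph{Open/closed BPS correspondence and integrality}, Comm. Math. Phys. 405 (2024).

\bibitem{YZZ} S. Yu, K. Zhang, Z. Zong, \emph{Multi-component open/relative/local correspondence}, arXiv preprint, December 2025.

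\end{thebibliography}

\end{document}
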